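# The Lifetime of a Universe of Fluctuations

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a cosmology in which the cosmological term Λ is the √N residue of N random contributions, where N is the four-volume V of the past light cone. This model, due to Ahmed, Dodelson, Greene and Sorkin, has been examined through order-of-magnitude estimates and simulations. Let α be the amplitude of the fluctuations. Keeping their full back-reaction on the geometry, we prove the following for every evolution equation in the stable family of Ahmed and Sorkin:

1. While the expansion lasts, the age, mass–radius and Λ ∼ H² relations hold outside an event of probability at most $Ce^{-c/\alpha^2}$, uniformly in the epoch.
2. For weak fluctuations, the late-time vacuum fraction is asymptotically Gaussian with variance $165\alpha^2/16\pi$.
3. The probability that the expansion lasts until volume V lies between two negative powers of V.
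4. For every α > 0 the expansion ends almost surely. Under the second-order equations the universe then reaches zero size in finite time. This proves and strengthens a conjecture of Ahmed and Sorkin.
5. With the best choice of α, the chance of reaching a large volume V with a dominant vacuum term lies between two negative powers of ln V.

## 1 Introduction

Sidharth¹ proposed that a universe of N particles gains √N more in each Compton time. From this he argued that the age is of order 1/H, that the mass is proportional to the radius, and that there is a cosmic repulsion with Λ ∼ H². His fluctuation always has its typical size and a positive sign, so the argument assigns no probabilities.

Sorkin² had earlier obtained Λ ∼ ±H² from √N fluctuations in the number of space-time elements. Ahmed, Dodelson, Greene and Sorkin³ turned that idea into a stochastic dynamics, "everpresent Λ". It was extended by Ahmed and Sorkin⁴ and compared with observation by Zwane, Afshordi and Sorkin⁵ and by Das, Nasiri and Yazdi⁶. Simulations show that Λ tracks H², that strong fluctuations stop the expansion, and that weak ones rarely give enough dark energy. Ahmed and Sorkin conjectured that the universe eventually recollapses whatever the amplitude (ref. 4, Section 4). To our knowledge none of this has been proved. The difficulty is that Λ alters the volume which sets its own size.

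In Section 2 we state the model and derive three inequalities that control this feedback. In Section 3 we establish Λ ∼ H² and its companion relations. In Section 4 we treat the lifetime, the collapse and the odds of a large vacuum term. Section 5 contains comments and limitations.

## 2 The Past Light Cone

We set $8\pi G$, $\hbar$ and the speed of light equal to one. The universe is spatially flat, with scale factor $a$ and $H=\dot a/a$. Its density is $\rho=\rho_m+\rho_r$, with nonzero dust $\rho_m\propto a^{-3}$ and radiation $\rho_r\propto a^{-4}$. The past light cone has volume

$$V(t)=\frac{4\pi}{3}\int_0^t\Big[a(t')\int_{t'}^t\frac{dt''}{a(t'')}\Big]^3dt'. \tag{1}$$

Up to a time $t_0>0$, when the volume is $V_0$, we take the Friedmann solution with Λ = 0. Afterwards Λ follows the continuum form of the random walk of ref. 3,

$$\Lambda=\alpha\,\frac{W(V)}{V},\qquad W(V)=B(V)-B(V_0), \tag{2}$$

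where $B$ is a standard Brownian motion.

A varying Λ cannot satisfy both Friedmann equations if matter is conserved. Ref. 4 imposes ν times the constraint plus μ times the acceleration equation, in the stable range $0\le\mu\le3\nu$. With $\epsilon=2\mu/[3(\mu+\nu)]\in[0,\frac12]$ this reads

$$\epsilon\dot H+H^2=\frac{\Lambda+\sigma}{3},\qquad \sigma=(1-\tfrac32\epsilon)\rho_m+(1-2\epsilon)\rho_r. \tag{3}$$

The case ε = 0 is the model of refs. 3 and 6. We have $\dot\sigma=-kH\sigma$ with $3\le k\le\bar k$, where $\bar k=4$ for ε < ½ and $\bar k=3$ for ε = ½. Thus $\epsilon\bar k<2$ always. For ε > 0, the variables $y=a^{1/\epsilon}$ and $D=3H^2-\rho$ satisfy

$$3\epsilon^2\ddot y=(\Lambda+\sigma)y,\qquad \epsilon\dot D=2H(\Lambda-D). \tag{4}$$

In conformal time η it is known⁷ that $d^4V/d\eta^4=8\pi a^4$. Taking V as the independent variable therefore gives a finite system of ordinary differential equations. It is locally Lipschitz in the unknowns while $a>0$ (and $H>0$ if ε = 0). So the solution is unique and depends only on the past of $B$.

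Let $V_*$ be the volume at which H first vanishes, and put $\Omega_\Lambda=\Lambda/3H^2$. The letters $c,C$ denote positive constants that may change from line to line. They depend on ε and, if ε = ½, on the dust fraction at $t_0$. They never depend on α or V.

We first bound the growth of the light cone from above. Put $\ell=(3V/\pi)^{1/4}$ and $A(t)=\max_{t'\le t}a(t')$. In terms of the conformal look-back time $r$,

$$\ell^4=4\int a^4r^3\,dr,\qquad a(t)\,\ell^3\dot\ell=3\int a^4r^2\,dr .$$

We use the "bathtub" rearrangement argument⁸. Let $r_0=\ell/A$, and let $f=a^4/A^4\in[0,1]$, extended by zero before the big bang. Then $(f-1_{[0,r_0]})(r_0-r)r^2\le0$ everywhere, and $\int fr^3dr=r_0^4/4$. Integration gives $\int fr^2dr\le r_0^3/3$, that is,

$$\dot\ell\le A/a. \tag{5}$$

In particular $\dot\ell\le1$ up to $V_*$. Minkowski space gives equality.

For a lower bound, differentiate (1):

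$$\dot V=4\pi\int_0^t\frac{a(t')}{a(t)}\Big[a(t')\int_{t'}^t\frac{dt''}{a(t'')}\Big]^2dt'.$$

If $H\le1/\tau$ on $[t-\tau,t]$, then $a(t')/a(t'')\ge e^{-1}$ for $t'\le t''$ in that interval. Hence

$$\dot V(t)\ge c\tau^3. \tag{6}$$

Finally we bound the dilution of matter. Consider an interval on which $\Lambda\ge-\sigma/2$ and $a$ is monotone, with least value $a_1$. If ε > 0, (4) gives $d(\dot y^2)/dy\ge\sigma y/3\epsilon^2$. Since σ decreases with $a$, integration yields

$$H^2\ge\frac\sigma6\big[1-(a_1/a)^{2/\epsilon}\big]\ge\frac\sigma6\Big(1-\frac{a_1}a\Big).$$

The final bound is immediate if ε = 0. Let $\hat A$ be any upper bound for $a$ on the interval. Using $\sigma(a)\ge\sigma(\hat A)(\hat A/a)^3$ and $dt=|da/aH|$, we obtain

$$\int\frac{\hat A}{a}\,dt\le\sqrt{\frac{6}{\hat A\,\sigma(\hat A)}}\int_{a_1}^{\hat A}\frac{da}{\sqrt{a-a_1}}\le\sqrt{\frac{24}{\sigma(\hat A)}}. \tag{7}$$

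## 3 The Size of the Cosmological Term

In this section we consider the solution for $V\le V_*$. We measure the recent noise by

$$M(V)=2\alpha\,V^{-1/16}\sup_{0<v\le V}v^{-7/16}|B(v)|,\qquad m=1+M .$$

Regarding M also as a function of ℓ, the definition gives

$$|\Lambda|\ell^2\le M,\qquad M(\ell')\le(\ell/\ell')^{1/4}M(\ell)\quad(\ell'\le\ell). \tag{8}$$

By Brownian scaling, M is stationary in $u=\ln\ell$. At a fixed volume, $M/\alpha$ is the norm of a centred Gaussian vector in a separable Banach space. Such a norm has a Gaussian tail (Fernique's theorem) and is arbitrarily small with positive probability⁹. So for $z>0$,

$$P(M>z)\le Ce^{-cz^2/\alpha^2},\qquad P(M\le z)>0. \tag{9}$$

We begin with upper bounds on σ and H. Fix $t$ and put $\tau=\ell/(4\sqrt m)$. On $[t-2\tau,t]$ we have $\ell'\ge\ell/2$ by (5), so $|\Lambda|\le\tau^{-2}$ by (8).

At any $t'\in[t-\frac32\tau,t]$, either $\sigma\le2\tau^{-2}$, or (7) applies on $[t-2\tau,t']$ and gives $\sigma\le96\tau^{-2}$. Thus $\epsilon\dot H+H^2\le33\tau^{-2}$ on $[t-\frac32\tau,t]$.

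It follows that $H\le9/\tau$ on $[t-\tau,t]$. For ε = 0 this is clear. For ε > 0, a larger value would force $\dot H\le-H^2$ throughout the preceding time τ/2, which gives $1/H\ge\tau/2$, a contradiction.

Now (6) gives $\dot V\ge c\tau^3$. Evaluating $t=\int d\ell'/\dot\ell$ with the help of (8), we find for every α and almost every history

$$\sigma\ell^2+H^2\ell^2\le Cm,\qquad cm^{-3/2}\le\dot\ell\le1,\qquad \ell\le t\le Cm^{3/2}\ell. \tag{10}$$

In particular, only the vanishing of H can end the expanding solution at finite V.

A lower bound on H is harder, because a positive fluctuation long ago may have diluted the matter enormously. We must show that the universe recovers. Put $h=Ht$, $g=\sigma t^2/3$ and $\lambda=\Lambda t^2/3$, and let a prime on these denote $d/ds$ with $s=\ln t$. Then

$$\epsilon(h'-h)+h^2=g+\lambda,\qquad g'=(2-kh)g. \tag{11}$$

By (8) and (10),

$$0\le h\le Cm^2,\quad g\le Cm^4,\quad|\lambda|\le CMm^3,\quad cm^{-3/2}\le ds/du\le Cm^{3/2}.$$

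Take $\kappa=\bar k^2/2$ and the Lyapunov function $\Psi=\ln g-\kappa\epsilon h$. Using (11) and minimising over $h$,

$$\Psi'\ge2-(\bar k+\kappa\epsilon)h+\kappa h^2-\kappa(g+\lambda)\ge\beta-\kappa(g+\lambda),$$

where $\beta=2-\frac12(1+\frac12\epsilon\bar k)^2>0$.

At $t_0$ we have $\frac12\le h\le\frac23$ and $g=h^2\sigma/\rho\ge c$. Choose a constant $\Psi_0\le\Psi(t_0)$ so low that $M\le1$ and $\Psi\le\Psi_0$ imply $\kappa g\le\beta/4$. Let δ ≤ 1 be so small that $M\le\delta$ implies $\kappa|\lambda|\le\beta/4$. With $F=m^6\,1_{\{M>\delta\}}$, we then have

$$\frac{d\Psi}{du}\ge c_1-C_1F\qquad\text{whenever }\Psi\le\Psi_0, \tag{12}$$

where $c_1$ and $C_1$ do not depend on δ.

Let $\mathcal G_V$ be the event that $M(V)\le\delta$ and that $\int_{u-T}^uF\le(c_1/C_1)T$ for all $T>0$. On this event $\Psi(u)\ge\Psi_0$. Otherwise, integrating (12) from the last time at which $\Psi=\Psi_0$ gives a contradiction. So $g\ge e^{\Psi_0}$ at volume V.

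On $[\ell/2,\ell]$ we have $M\le2\delta$, so the length of this interval in $s$ lies between two positive constants. Since $g'\le2g$, we get $g\ge g_1$ on it, with $g_1>0$ independent of δ. Fix δ so small that also $|\lambda|\le g_1/2$ there. Then $\epsilon h'\ge g_1/2-h^2$.

For ε = 0 this bounds $h$ below. For ε > 0 it gives $h'\ge g_1/2$ whenever $h^2\le g_1/4$. In both cases $h\ge c$ at the end of the interval.

To estimate $P(\mathcal G_V)$ we use the maximal ergodic inequality¹⁰. It states that a stationary process $F\ge0$ obeys

$$P\Big(\sup_{T>0}\frac1T\int_{u-T}^uF>z\Big)\le\frac{E[F]}z .$$

For α ≤ 1, (9) and the Cauchy–Schwarz inequality give $E[F]\le Ce^{-c/\alpha^2}$. For α > 1 the probability bound below is trivial once C is enlarged. Since $c\rho\le\sigma\le\rho$ after $t_0$, we have proved the following.

**Result 1.** *For all α > 0 and $V\ge V_0$, the event $\mathcal G_V$ fails with probability at most $Ce^{-c/\alpha^2}$. If it holds and $V\le V_*$, then*

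$$Ht,\quad \rho t^2,\quad V/t^4\quad\text{all lie in }[c,C]. \tag{13}$$

*In that case $\Omega_\Lambda$ equals, up to a factor in $[c,C]$, the centred Gaussian variable $\alpha W(V)/\sqrt V$, whose variance is $\alpha^2(1-V_0/V)$.*

The first entry of (13) is the age relation. The second says that the mass within the radius $t$ is of order $t$.

For weak fluctuations we can find the exact coefficients. Fix the initial data, and let α → 0 and V → ∞ in such a way that $P(V_*>V)\to1$. Result 3 below shows that $\alpha^2\ln\ln(V/V_0)\le c$ suffices.

Fix a large R. With probability tending to one, $\mathcal G$ holds at $\ell/R^3$ and $M=o(1)$ on $[\ell/R^3,\ell]$. Then $F=0$ on this interval, so $\mathcal G$ and (13) hold throughout it. There $\Lambda/\rho\to0$. Also $\rho_r/\rho_m\to0$, because $\rho\to0$.

Put $Z=D/\rho$ and $k_\rho=-\dot\rho/H\rho$, so that $k_\rho\to3$. If ε = 0 then $Z=\Lambda/\rho$. Otherwise (4) gives

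$$\epsilon\dot Z=H\big[2\Lambda/\rho-(2-\epsilon k_\rho)Z\big].$$

Since Z is bounded, $Ht\ge c$ and $2-3\epsilon>0$, we get $Z=O(R^{-c})+o(1)$ on $[\ell/R^2,\ell]$. Next integrate

$$\frac{d}{dt}\rho^{-1/2}=\frac{k_\rho}{2}\sqrt{\frac{1+Z}{3}} .$$

This gives $\rho t^2=\frac43$ and $Ht=\frac23$ on $[\ell/R,\ell]$, with errors of the same form.

Now let R → ∞. The integrand of (1) is at most $t^3$, so early times are negligible and $V/t^4$ tends to the usual dust value

$$36\pi\int_0^1x^2(1-x^{1/3})^3dx=\frac{3\pi}{55}.$$

Hence $(3H^2)^2V\to16\pi/165$, and we conclude as follows.

**Result 2.** *In this limit $Ht\to\frac23$ and $\rho t^2\to\frac43$ in probability, and $\Omega_\Lambda/\alpha$ converges in law to a centred Gaussian of variance $165/16\pi$.*

## 4 The Fate of the Universe

We first note a form of Sturm's comparison argument. If $\epsilon\dot H+H^2\le-w^2$ with $w>0$, then ε > 0 and

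$$\frac{d}{dt}\arctan(H/w)\le-w/\epsilon\le-2w. \tag{14}$$

So H cannot remain nonnegative for a time $1/w$.

Divide the history into blocks $L_j/2\le\ell\le4L_j$, where $L_j=2\cdot8^j\ell(t_0)$ and $j\ge0$. Call the block with $L=L_j$ *adverse* if

$$\Lambda\ge0\ \text{ for }\ell\in[L,2L],\qquad\Lambda\le-99/L^2\ \text{ for }\ell\in[3L,4L]. \tag{15}$$

By (2) this is a condition on the Brownian path alone.

Suppose that in an adverse block we have $a=A$ and $\sigma\le96/L^2$ at $\ell=2L$. As long as H stays positive, σ decreases and $\dot\ell\le1$. The stretch $[3L,4L]$ would then last a time at least L, contradicting (14) with $w=1/L$. So H vanishes by $\ell=4L$.

If the universe has expanded all the way to $\ell=2L$, these hypotheses follow from (5) and (7). Thus the initial expansion cannot survive an adverse block, whatever the earlier noise has done.

Let $X_j$ be the value of $W/\sqrt V$ at the start of block $j$. Then $X_0=0$ and

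$$X_{j+1}=X_j/64+\sqrt{1-64^{-2}}\,\xi_j ,$$

with independent standard Gaussians $\xi_j$. Hence $\sum_{j<J}X_j^2\le2\sum_{j<J}\xi_j^2$, and the right side is at most $8J$ except with probability $e^{-cJ}$. Outside that exception, at least half of the first J blocks start with $|X_j|\le4$.

Rescale such a block so that its initial volume is one. There is a piecewise linear path φ starting at $X_j$, with slopes at most $C(1+1/\alpha)$ in size, such that every W within distance one of φ satisfies (15). The Cameron–Martin formula gives, for a Brownian motion W started at φ(0) on a finite interval⁹,

$$P(\sup|W-\varphi|\le z)\ge e^{-\frac12\int\varphi'^2}P(\sup|B|\le z). \tag{16}$$

So the block is adverse with conditional probability at least $p=ce^{-C/\alpha^2}$. The chance that none of the first J blocks is adverse is therefore at most $e^{-cJ}+(1-p)^{J/2}$. By the conditional Borel–Cantelli lemma, infinitely many blocks are adverse almost surely.

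In the other direction, suppose that $M(e^jV_0)\le\delta/2$ for $1\le j\le\lceil\ln(V/V_0)\rceil$. Then $M\le\delta$ on $[V_0,V]$ by (8). The argument following (12) gives $h\ge c$ up to $\min(V,V_*)$, so $V_*>V$.

Each of these conditions defines a symmetric convex set of paths. Royen's Gaussian correlation inequality¹¹ states that, for a centred Gaussian measure, an intersection of such sets has probability at least the product of their probabilities. Together with (9), this completes the proof of the following.

**Result 3.** *For all α > 0 and $V\ge V_0$,*

$$q\,(V/V_0)^{-\ln(1/q)}\le P(V_*>V)\le C\,(V/V_0)^{-c\exp(-C/\alpha^2)}, \tag{17}$$

*where $q=P(M\le\delta/2)>0$ and $1-q\le Ce^{-c/\alpha^2}$. In particular, the expansion almost surely stops at a finite volume and time. As α → 0,*

$$P\big(c/\alpha^2\le\ln\ln(V_*/V_0)\le C/\alpha^2\big)\to1 .$$

For ε = 0 this stopping is the "crash" of the simulations. For ε > 0 the evolution continues, and a contracting universe can bounce. We now show that bounces cannot save it. Let $\mathcal E$ be the event that the solution lasts for infinite proper time.

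Almost surely Λ is bounded, since $W(V)/V\to0$. Every stretch of expansion after $t_0$ begins with $D\le0$, so (4) gives $3H^2\le\rho+\sup\Lambda$ whenever $H>0$. Hence there is a finite random $\bar H$ with $H\le\bar H$ whenever $a\ge a(t_0)$.

On a bounded time interval, therefore, $y$ is bounded and $\ddot y$ is bounded below. So $y$ has a limit at any finite final time. A positive limit would allow the solution to continue. Thus outside $\mathcal E$ we have $a\to0$ in finite time.

On $\mathcal E$ we have $V\to\infty$. This is clear from (1) if conformal time is unbounded. If it is bounded, the times $t'$ with $a(t')\ge a(t_0)$ have infinite measure. Each of them satisfies $a(t')\int_{t'}^\infty dt/a\ge1/\bar H$, so (1) again diverges.

Put $S=1536$. Call an instant a *summit* if $H=0$, $a=A$ and $\sigma\ell^2\le S$. We claim that on $\mathcal E$ summits occur at arbitrarily large volumes.

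In an adverse block, $y$ is convex while $\ell\in[L,2L]$, so this stretch has at most two monotone pieces. Let $\hat A$ be the value of A at $\ell=2L$. Equations (5) and (7) give $L\le2\sqrt{24/\sigma(\hat A)}$, that is, $\sigma(\hat A)\le96/L^2$.

If $a<\hat A$ at $\ell=2L$, the earlier instant at which $\hat A$ was attained is a summit. If $a=\hat A$, we showed above that H vanishes by $\ell=4L$, and its first such zero is a summit. In either case $\sigma\le96/L^2$ at the summit. As L → ∞ these summits have unbounded $a$, which proves the claim.

We next show that each summit leads to collapse with a probability bounded below. The model is invariant under rescaling of lengths, so we take $\ell=1$ at the summit. Write $V_1,a_1,\Lambda_1$ for the values there. Since $a=A$, we have $\ddot y\le0$ and hence $\Lambda_1<0$.

Suppose that at some instant, at or after the summit,

$$\ell\le\tfrac32,\qquad a\ge A/2,\qquad\sigma\le16S, \tag{18}$$

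and that $\Lambda\le-K$ from then until $\ell=2$, with K large. If $H>0$, then by (14) H vanishes within a time $O(K^{-1/2})$, during which $\dot\ell\le2$. So we reach a value $y_2$ with $\dot y\le0$, $a\ge A/2$ and $\sigma\le16S$. There $\ddot y<0$.

While $z=y/y_2$ decreases we have $\sigma\le16Sz^{-\epsilon\bar k}$, and (4) gives

$$3\epsilon^2\dot z^2\ge\int_z^1\big(K-16Sx^{-\epsilon\bar k}\big)\,2x\,dx\ge\Big(K-\frac{32S}{2-\epsilon\bar k}\Big)(1-z^2).$$

So there is no bounce. By (5), the further growth of ℓ is at most

$$2\int_0^1\frac{z^{-\epsilon}\,dz}{|\dot z|}=O(K^{-1/2}).$$

Fix K so large that the total growth is below ½. Then $a$ reaches zero in finite time, before $\ell=2$.

It remains to arrange these hypotheses. If $\Lambda_1\le-32K$, it is enough that $\alpha[W(V)-W(V_1)]\le16KV_1$ on $[V_1,16V_1]$. Then $\Lambda\le-K$ there, and (18) holds at the summit itself.

If $-32K<\Lambda_1<0$, choose a small constant τ such that $|\Lambda|\le33K$ keeps $a/a_1\in[\frac23,\frac43]$ and $H\le1/\tau$ for a time τ after the summit. This is possible by (4). By (6), V grows by at least $\gamma=c\tau^4$ in that time. So for small τ, (18) holds at volume $V_1+\gamma$. It is now enough that

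$$|\Lambda|\le33K\ \text{ on }[V_1,16V_1],\qquad\Lambda\le-K\ \text{ on }[V_1+\gamma,16V_1].$$

In both cases (16) bounds the probability below by some $p'>0$ that depends only on α and ε.

Let $T_j$ be the first summit volume that is at least $j$. It is a stopping time for $B$, so the strong Markov property gives $P(\mathcal E\mid\mathcal F_{T_j})\le1-p'$ when $T_j<\infty$. On $\mathcal E$ all the $T_j$ are finite. But by Lévy's zero–one law these conditional probabilities tend to one on $\mathcal E$. Hence $P(\mathcal E)=0$.

**Result 4.** *For every α > 0 and every $0<\epsilon\le\frac12$, the scale factor almost surely reaches zero in finite proper time.*

Finally we quantify the conflict, noted in refs. 3 and 4, between a long life and a large vacuum term. Fix $\omega\in(0,1)$, for instance 0.7, and let constants depend on ω. Put $n=\ln(V/V_0)$ and

$$\Pi(V)=\sup_{\alpha>0}P\big(V_*>V,\ \Omega_\Lambda(V)\ge\omega\big).$$

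Take a large constant $C_2$. If $\alpha^2\ge C_2/\ln n$, then (17) bounds the probability by $Ce^{-c\sqrt n}$. For smaller α, Result 1 and the Gaussian tail of W bound it by $Ce^{-c/\alpha^2}\le Cn^{-c}$.

For a lower bound take $\alpha^2=c_2/\ln n$ with $c_2$ small, and let ℓ denote the final value. Consider the following conditions at volume V/16: the universe has expanded throughout, $M\le1$, and $W/\sqrt{V/16}\in[1,2]$. By (9) and (17) they hold with probability at least 1/10 for large $n$. By (10), σ and $3H^2$ are then at most $C_3/\ell^2$.

Choose $K_1$ with $K_1/(K_1+1+C_3)\ge\omega$, and rescale so that $V/16=1$. Require W to stay within distance one of the straight line that ends at the value giving $\Lambda\ell^2=K_1+\frac12$. By (16) this has conditional probability at least $e^{-C/\alpha^2}=n^{-C/c_2}$.

For small α, the requirement implies $0\le\Lambda\ell^2\le K_1+1$ throughout, and $\Lambda\ell^2\ge K_1$ at the end. By (3), H stays positive and $3H^2\ell^2\le K_1+1+C_3$. Hence $\Omega_\Lambda(V)\ge\omega$, and we have our last result.

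**Result 5.** *For all sufficiently large V,*

$$[\ln(V/V_0)]^{-C}\le\Pi(V)\le[\ln(V/V_0)]^{-c}. \tag{19}$$

## 5 Comments

1. The fluctuations of ref. 1 have one sign. Their analogue here is $\Lambda=\alpha|W(V)|/V$; a nonnegative fluctuating Λ was also advocated by Ng and van Dam¹². Then $\Lambda+\sigma>0$, so the expansion never ends. The bounds of Section 3 use only (8). Hence (13) holds at every epoch with probability at least $1-Ce^{-c/\alpha^2}$, and Result 2 holds with the absolute value of the Gaussian. This gives a permanent positive Λ of order H² with Newton's constant fixed. Results 3 and 4 show that the permanence is lost when both signs are allowed.

2. For ε = 0 there is a simple explicit guarantee of survival. Until the first time at which $|\Lambda|=\rho$, we have $3H^2\le2\rho$. Written as an integral over $a$, (1) decreases when $H(a)$ increases. At that first time, with scale factor $a$, the earlier expansion obeys $3H^2(a')\le2\rho(a)(a/a')^4$. A pure radiation universe has $\rho^2V=3\pi/70$, so comparison gives $\Lambda^2V\ge3\pi/280$. The expansion therefore lasts at least as long as $\alpha|W|/\sqrt V<0.183$.

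   Now cover $V/V_0\le10^{240}$ by 5800 intervals of ratio 1.1. By the reflection principle, $|W|/\sqrt V$ reaches 5 in a given interval with probability below $4\times10^{-6}$. So for α ≤ 0.036 the expansion survives from the Planck epoch to roughly the present volume with probability above 0.97.

3. Das, Nasiri and Yazdi⁶ report that most runs crash once their amplitude, which is our $\alpha/8\pi$, exceeds about 0.015. Result 3 shows that the continuum model has no true threshold. The amplitude at which half the histories survive decreases like $(\ln\ln V)^{-1/2}$, which is slow enough to look constant.

4. An ordinary cosmological constant must be tuned to a relative accuracy of order $V^{-1/2}$ to become dominant at volume V. By (19), fluctuations reduce the required luck to a power of ln V. No choice of amplitude removes it.

5. The constants in (13), (17) and (19) have not been optimised, and we have not shown that the upper and lower exponents can be made equal. Result 1 is informative only for small α, and only while the survival probability exceeds its error term.

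6. These are theorems about the homogeneous model (1)–(3). They do not derive it from quantum gravity, and they do not bear on the black hole picture of particles or the pion mass formula of ref. 1. They also leave untouched the constraints on spatial fluctuations of Λ¹³ and the difficulties with the microwave background found in ref. 6.
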